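\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\epsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Independent transversals with a polylogarithmic surplus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1999, Reed conjectured that a graph can be coloured from any lists of size $d+1$ whose vertex-colour degrees are at most~$d$. This is false, but Reed and Sudakov proved that lists of size $d+o(d)$ are enough. We show that lists of size $d+O(\log^{15}d)$ are enough.

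This is a special case of a theorem on independent transversals. Consider a multipartite graph in which every part has average degree at most $D$ and no vertex has more than $\mu$ neighbours in a single part. Glock and Sudakov, and independently Kang and Kelly, proved that parts of size $D+o(D)$ guarantee an independent transversal when $\mu=o(D)$. We prove that parts of size $D+O(\mu\log^{15}(2+D/\mu))$ suffice, for all $D$ and~$\mu$. The error term is optimal up to the logarithmic factor. As a further consequence, we determine the Erd\H{o}s--Gy\'arf\'as--{\L}uczak function $f(k)$ up to an additive error $O(k\log^{15}k)$ for prime powers~$k$. The proof combines a weighted nibble with the vector balancing technique behind the recent solution of the Koml\'os conjecture.
\end{abstract}

\section{Introduction}

Let $G$ be a finite graph whose vertices are partitioned into parts $V_1,\dots,V_m$. A \emph{transversal} consists of one vertex from every part, and it is \emph{independent} if it spans no edge. Bollob\'as, Erd\H{o}s and Szemer\'edi~\cite{BES} asked how large the parts have to be, compared with the degrees, to force an independent transversal. The question has since become a standard tool in graph colouring.

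In terms of the maximum degree the answer is known exactly. Improving a bound of Alon~\cite{Alon88}, Haxell~\cite{Haxell} proved that non-empty parts of size at least $2\Delta(G)$ always admit an independent transversal, and Szab\'o and Tardos~\cite{ST} showed that $2\Delta(G)-1$ is not enough. One can also assume only that the \emph{average degree} $\bar d_G(V_i):=\frac1{|V_i|}\sum_{u\in V_i}d_G(u)$ of every part is at most~$D$. Then parts of size $4D$ suffice~\cite{DEKO,WW}, and the constant $4$ cannot be lowered~\cite{GKTW}.

\subsection{Locally sparse graphs}

Smaller parts suffice when every neighbourhood is spread over many parts. The \emph{local degree} of $G$ is the largest number of neighbours that a vertex has in one part other than its own.

The motivating example is list colouring. Suppose each vertex $v$ of a graph has a list $L_v$, and for $c\in L_v$ let the \emph{vertex-colour degree} $d_c(v)$ count the neighbours of $v$ whose list contains~$c$. Form a graph with parts $\{v\}\times L_v$ by joining $(v,c)$ to $(v',c)$ whenever $vv'$ is an edge. This \emph{vertex-colour graph} has local degree at most~$1$, and its independent transversals are the proper colourings from the lists. Reed~\cite{Reed} conjectured that lists of size $d+1$ suffice if all vertex-colour degrees are at most~$d$. Bohman and Holzman~\cite{BH} found counterexamples, while Reed and Sudakov~\cite{RS} proved that lists of size $d+o(d)$ suffice. Loh and Sudakov~\cite{LS} extended this to all partite graphs of maximum degree $d$ and local degree $o(d)$. The following theorem strengthens both results.

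\begin{theorem}[Glock--Sudakov~\cite{GS}, Kang--Kelly~\cite{KK}]\label{thm:GS}
To every $\eps>0$ there corresponds a $\gamma>0$ with this property. If a partite graph has local degree at most $\gamma D$, and each part has average degree at most $D$ and size at least $(1+\eps)D$, then it has an independent transversal.
\end{theorem}

Later work has addressed the packing of independent transversals. Chakraborti and Tran~\cite{CT} obtained an approximate packing under the hypotheses of Loh and Sudakov, and very recently Zhang~\cite{Zhang} obtained a perfect one under an Ore-type condition. These theorems also ask for a surplus of $\eps D$ vertices in each part. As far as we know, $D+o(D)$ has remained the best bound for finding a single transversal, even in Reed's original problem.

Our main result determines the required surplus up to a logarithmic factor.

\begin{theorem}\label{thm:main}
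There is an absolute constant $C$ such that the following holds for all $D\ge0$ and $\mu\ge1$. Let $G$ be a graph with parts $V_1,\dots,V_m$ and local degree at most~$\mu$. If
\[
\bar d_G(V_i)\le D\qquad\text{and}\qquad |V_i|\ge D+C\mu\log^{15}(2+D/\mu)
\]
for all $i\in[m]$, then $G$ has an independent transversal.
\end{theorem}

Parts of size $D+\mu$ do not suffice, even under a maximum degree condition (see Section~\ref{sec:constructions}). Thus, for small $\eps$, the best $\gamma$ in Theorem~\ref{thm:GS} lies between $\Omega(\eps/\log^{15}(1/\eps))$ and $O(\eps)$. We have not tried to optimise the exponent~$15$.

When $\mu$ is small compared with $D$, our surplus is far below $\sqrt{\mu D}$, which is the scale on which part sizes and degrees can fluctuate in the semi-random arguments of~\cite{GS,KK,LS,RS}. To get below this scale, we select the vertices by discrepancy minimisation. Here we rely on the method with which Guo, Fang and Lu~\cite{GFL} proved the Koml\'os conjecture, in the form given to it by Karingula and Lovett~\cite{KL}.

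Applied to the vertex-colour graph, Theorem~\ref{thm:main} shows that Reed's conjecture is correct up to an additive polylogarithmic term, even for average vertex-colour degrees. The same holds for correspondence colouring, where the local degree is again at most~$1$.

\begin{theorem}\label{thm:list}
Suppose that every vertex $v$ of a graph has a list $L_v$ with $|L_v|\ge D+C\log^{15}(2+D)$ and $\frac1{|L_v|}\sum_{c\in L_v}d_c(v)\le D$. Then the graph can be properly coloured from these lists.
\end{theorem}

A reduction of Loh and Sudakov~\cite{LS} gives a corresponding bound for transversals which span no large clique.

\begin{theorem}
Let $t$ be a positive integer and $\mu\ge1$. Suppose that $G$ has local degree at most $\mu$, and that every part has average degree at most $D$ and size at least $D/t+C\mu\log^{15}(2+D/(t\mu))$. Then $G$ has a transversal which spans no~$K_{t+1}$.
\end{theorem}

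\begin{proof}
In a $t$-colouring of $V(G)$ with as few monochromatic edges as possible, each vertex $v$ lies in at most $d_G(v)/t$ of them. Theorem~\ref{thm:main} therefore gives a transversal which spans no monochromatic edge. It induces a $t$-colourable graph.
\end{proof}

\subsection{Extremal problems for independent transversals}

For $1\le s\le k$, consider graphs with $n$ parts of size $k$ in which every two parts induce a matching with $s$ edges. Let $f(k,s)$ be the largest $n$ for which all such graphs have an independent transversal. The function $f(k):=f(k,1)$ was introduced by Erd\H{o}s, Gy\'arf\'as and {\L}uczak~\cite{EGL}, and the general case by Yuster~\cite{Yuster}. Glock and Sudakov~\cite{GS} proved that $f(k,s)=(1+o(1))k^2/s$. We sharpen the lower bound as follows.

\begin{theorem}\label{thm:EGL}
For all $1\le s\le k$ we have $f(k,s)\ge\frac ks\bigl(k-C\log^{15}(2+k)\bigr)$. If $k$ is a prime power, then $f(k)=k^2-O(k\log^{15}k)$.
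\end{theorem}

\begin{proof}
The graphs in question have local degree at most $1$, and all their parts have average degree $D=(n-1)s/k$. So Theorem~\ref{thm:main} applies whenever $D\le k-C\log^{15}(2+k)$, which gives the lower bound. For prime powers, Proposition~\ref{prop:affine} gives $f(k)\le k^2$.
\end{proof}

\section{Probabilistic tools}

Logarithms are natural, and all implicit constants are absolute. We write $N(u)$ and $N[u]$ for the open and closed neighbourhood of a vertex, use the same symbols for their unions over a set of vertices, and put $d(u,U):=|N(u)\cap U|$. We need three classical results.

\begin{theorem}[Lov\'asz Local Lemma, see~\cite{AS}]
Consider finitely many events, each of probability at most $p$ and each mutually independent of all but at most $d$ of the others. If $ep(d+1)\le1$, then with positive probability none of them occurs.
\end{theorem}

\begin{theorem}[Bernstein's inequality, see~\cite{BLM}]
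Let $Y$ be a sum of independent random variables with mean zero and absolute value at most~$b$. For every $\lambda>0$, with probability at least $1-2e^{-\lambda}$ we have $|Y|\le2\sqrt{\lambda\operatorname{Var}Y}+b\lambda$.
\end{theorem}

A \emph{slab} is a set of the form $\{y\in\bR^d:|\langle a,y\rangle|\le\rho\}$ with $\rho>0$.

\begin{theorem}[Khatri--\v{S}id\'ak inequality~\cite{Khatri,Sidak}]
Let $y$ be a standard Gaussian vector, $S$ a slab and $K$ a finite intersection of slabs. Then $\mathbb P[y\in S\mid y\in K]\ge\mathbb P[y\in S]$.
\end{theorem}

The next lemma and its proof are due to Karingula and Lovett~\cite{KL}, who built on~\cite{GFL}. They state it for finitely supported distributions. As we need densities, we include the argument. We view $\bR^d\times\{0,1\}^r$ as a subset of $\bR^{d+r}$, equipped with the product of Lebesgue measure and counting measure.

\begin{lemma}\label{lem:KL}
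Let $f$ be a probability density on $\bR^d\times\{0,1\}^r$ with finite mean $\bar y$. Let $v_1,\dots,v_n\in\bR^d\times\{0\}^r$ satisfy $\int\min\{f(y),f(y+6v_j)\}\,dy\ge2/3$ for all~$j$. Then there is $\sigma\in\{\pm1\}^n$ with $\bar y+\sum_j\sigma_jv_j\in\conv\{f>0\}$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $r$ at once. For $n=0$, recall that the mean of a distribution in finite dimension lies in the convex hull of any set of full measure. For $n\ge1$, associate with each function $g\ge0$ the function $g^*$ on $\bR^d\times\{0,1\}^{r+1}$ given by
\begin{align*}
g^*(y,0)&:=\tfrac12\max\{g(y+3v_n),g(y-3v_n)\},\\
g^*(y,1)&:=\tfrac12\min\{g(y+3v_n),g(y-3v_n)\}.
\end{align*}
The map $g\mapsto g^*$ is monotone, preserves integrals and commutes with translations of~$\bR^d$. Applying it to $g=\min\{f,f(\cdot+6v_j)\}$ shows that the density $f^*$ satisfies the hypothesis for the vectors $(v_j,0)$ with $j<n$. The mean of $f^*$ is $(\bar y,\tau)$, where $\tau\ge1/3$ by the hypothesis on~$v_n$.

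By induction there is $y^*=\bar y+\sum_{j<n}\sigma_jv_j$ such that $(y^*,\tau)$ is a convex combination of points $(y,c)$ with $f^*(y,c)>0$. The points with $c=1$ have total weight~$\tau$. If $c=0$, then $f$ is positive at one of $y\pm3v_n$, and we move $y$ there. If $c=1$, then $f$ is positive at both, and we may move $y$ to any point between them. Hence $y^*+\lambda v_n\in\conv\{f>0\}$ for all $\lambda$ in some closed subinterval of $[-3,3]$ of length $6\tau\ge2$. Such an interval contains $1$ or~$-1$.
\end{proof}

\section{Balanced independent transversals}

In this section we show that a sparse partite graph has an independent transversal on which many prescribed linear functions are very close to their average values.

The \emph{factorisation norm} $\gamma_2(A)$ of a real matrix $A$ is the least $c$ such that $A_{ej}=\langle a_e,b_j\rangle$ for some Euclidean vectors with $\|a_e\|_2\le1$ and $\|b_j\|_2\le c$. The following properties are immediate from the definition.
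\begin{itemize}[itemsep=0pt]
\item If all rows of $A$, or all columns of $A$, have Euclidean length at most $c$, then $\gamma_2(A)\le c$.
\item The matrix obtained by stacking $A$ on top of $A'$ has norm at most $\gamma_2(A)+\gamma_2(A')$.
\item If all columns of $B$ have $\ell_1$-norm at most $c$, then $\gamma_2(AB)\le c\,\gamma_2(A)$.
\end{itemize}
We call a matrix \emph{$R$-sparse} if each column has at most $R$ non-zero entries, and we always assume $R\ge2$.

A well-known consequence of Banaszczyk's theorem~\cite{Ban} is the following bound with $R$ replaced by the number of rows (see~\cite{MNT}). That version is too weak for us, because the number of parts in Theorem~\ref{thm:main} is unbounded.

\begin{lemma}\label{lem:signs}
For every $R$-sparse matrix $A$ there is a vector $\sigma$ with entries $\pm1$ such that $\|A\sigma\|_\infty=O(\gamma_2(A)\sqrt{\log R})$.
\end{lemma}

\begin{proof}
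By scaling, assume $A_{ej}=\langle a_e,b_j\rangle$ with all vectors of length at most~$1$. Put $\rho:=1+\sqrt{2\log(40R)}$ and $K:=\{y:|\langle a_e,y\rangle|\le\rho\text{ for all }e\}$. Let $f$ be the density of a standard Gaussian vector conditioned to lie in~$K$. Its mean is zero.

Fix~$j$. Call $y\in K$ \emph{typical} if $|\langle b_j,y\rangle|\le3$ and $|\langle a_e,y\rangle|\le\rho-1$ for all $e$ with $A_{ej}\ne0$. We apply the Khatri--\v{S}id\'ak inequality to each of these at most $R+1$ slabs. It shows that the typical points have $f$-measure at least
\[
1-2e^{-9/2}-2Re^{-(\rho-1)^2/2}\ge9/10.
\]
If $y$ is typical, then $y+b_j/12\in K$ and $f(y+b_j/12)\ge e^{-1/4-1/288}f(y)\ge\frac34f(y)$. Since $\frac34\cdot\frac9{10}\ge\frac23$, Lemma~\ref{lem:KL} applies to the vectors $b_j/72$. It gives signs with $\sum_j\sigma_jb_j\in72K$, that is, $\|A\sigma\|_\infty\le72\rho$.
\end{proof}

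A \emph{fractional transversal} of a partitioned finite set is a non-negative vector $z$ whose entries sum to $1$ on each part. We write $z(Y):=\sum_{v\in Y}z_v$. Square roots of vectors and inequalities between vectors are meant coordinatewise. The next lemma follows by rounding one binary digit at a time, as in the work of Lov\'asz, Spencer and Vesztergombi~\cite{LSV}.

\begin{lemma}\label{lem:round}
Let $z$ be a fractional transversal of a partitioned finite set. Let $A$ and $F$ be $R$-sparse matrices with columns indexed by this set, where $F$ has entries in $[0,1]$. For every power of two $Q\ge1$ there is a fractional transversal $z'$ with $\supp z'\subseteq\supp z$, whose entries are multiples of $1/Q$, such that
\[
\|A(z'-z)\|_\infty=O\Bigl(\frac{\gamma_2(A)\sqrt{\log R}}{Q}\Bigr)
\qquad\text{and}\qquad
\sqrt{Fz'}\le\sqrt{Fz}+O\Bigl(\sqrt{\frac{\log R}{Q}}\Bigr).
\]
\end{lemma}

\begin{proof}
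Assume $\gamma_2(A)\le1$. After an arbitrarily small perturbation within its support, we may assume that all entries of $z$ are multiples of $2^{-r}$ for some $r$ with $2^r>Q$.

In each part, the number of entries which are odd multiples of $2^{-r}$ is even. Pair them up. Given a sign $\sigma_{vv'}$ for each pair $(v,v')$, obtain $z^\sigma$ by adding $2^{-r}\sigma_{vv'}$ to $z_v$ and subtracting it from~$z_{v'}$. This is a fractional transversal supported within $\supp z$, and its entries are multiples of~$2^{-(r-1)}$.

Consider the matrices $(A_{ev}-A_{ev'})$ and $(F_{ev}-F_{ev'})$, with columns indexed by the pairs. Both are $2R$-sparse. The first has $\gamma_2$-norm at most~$2$. In the second, row $e$ has squared length at most $2^r(Fz)_e$, since $F$ has entries in $[0,1]$ and every paired $v$ has $z_v\ge2^{-r}$. Scale its non-zero rows to length $1$, stack the two matrices and apply Lemma~\ref{lem:signs}. We obtain signs with
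\[
\|A(z^\sigma-z)\|_\infty=O(2^{-r}\sqrt{\log R}),\qquad
|(Fz^\sigma-Fz)_e|=O\bigl(\sqrt{2^{-r}(Fz)_e\log R}\bigr).
\]
The second bound implies $\sqrt{Fz^\sigma}\le\sqrt{Fz}+O(\sqrt{2^{-r}\log R})$. Repeat this until the entries are multiples of $1/Q$, and sum the two geometric series of errors.
\end{proof}

For $Q=1$ the lemma produces a transversal. We now show that this transversal can also be made independent.

\begin{lemma}\label{lem:balanced}
Let $R$ be sufficiently large. Let $H$ be a partite graph with $\Delta(H)\le R$, and let $z$ be a fractional transversal with $z(N(v))\le\log^{-8}R$ for all vertices~$v$. Let $A$ and $F$ be as in Lemma~\ref{lem:round}. Then $H$ has an independent transversal $T$ with
\[
\|A(\one_T-z)\|_\infty=O(\gamma_2(A)\sqrt{\log R})
\qquad\text{and}\qquad
\sqrt{F\one_T}\le\sqrt{Fz}+O(\sqrt{\log R}).
\]
\end{lemma}

\begin{proof}
Assume $\gamma_2(A)\le1$ and put $\ell:=\log R$. We pass from $z$ to $\one_T$ in three steps, each of which incurs errors of the permitted size.

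\medskip\noindent\emph{Step 1: reducing the degrees.}
Let $\Delta$ be a power of two with $C_0\ell\le\Delta<2C_0\ell$, where $C_0$ is a large absolute constant, and put $Q:=\Delta^8$. Append the adjacency matrix of $H$ to $F$, apply Lemma~\ref{lem:round}, and call the result~$z'$. For every vertex $v$,
\[
Qz'(N(v))\le2Q\ell^{-8}+O(\ell)\le2(2C_0)^8+O(\ell).
\]
The implicit constant does not depend on $C_0$, so this is at most $\Delta$ if first $C_0$ and then $R$ is large.

Replace each vertex $v$ by $Qz'_v$ copies, with copies of $u$ and $v$ adjacent exactly when $uv$ is an edge, and duplicate the columns of $A$ and $F$ accordingly. An independent transversal of the new graph yields one of $H$ with the same images under $A$ and~$F$. So from now on we assume that every part has $Q$ vertices, that the maximum degree is at most $\Delta$, and that all entries of $z'$ equal~$1/Q$.

\medskip\noindent\emph{Step 2: making the support independent.}
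Let $B$ consist of the rows of $A$ and the non-zero rows of $F$, the latter scaled to length~$1$. Then $B$ is $2R$-sparse and $\gamma_2(B)\le2$. Put $\eta:=\Delta^2\sqrt\ell/Q$, so that $\Delta^2\eta=\sqrt{\ell/Q}=o(1)$. We will find a fractional transversal $z''$ with independent support and
\begin{equation}\label{eq:step2}
\|B(z''-z')\|_\infty=O(\sqrt{\ell/Q}).
\end{equation}
This is accurate enough for~$A$. Row $e$ of $F$ has length at most $\sqrt{Q(Fz')_e}$, so \eqref{eq:step2} also gives $\sqrt{Fz''}\le\sqrt{Fz'}+O(\sqrt\ell)$.

Greedily partition the vertices into at most $\Delta^2+1$ classes, so that the closed neighbourhoods of the vertices in any one class are disjoint. We maintain a fractional transversal $w$, initially $z'$, whose entries are at most $8\Delta/Q$. It is updated by a mean-preserving reweighting in the spirit of Johansson's colouring method (see~\cite{MR}).

Suppose that $Y$ is a subset of a class with $w(U\cap N[Y])\le2/3$ for every part~$U$. We \emph{process} $Y$ as follows. For $a\in\bR^Y$, $u\in Y$ and $v\in N(u)$, let
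\[
w^a_u:=\Delta a_uw_u,\qquad w^a_v:=\frac{1-a_u}{1-1/\Delta}\,w_v.
\]
For each part $U$, let $w^a:=\lambda_U(a)w$ on $U\sm N[Y]$, where $\lambda_U(a)$ is determined by $w^a(U)=1$. Both $w^a$ and $\lambda(a)$ are affine functions of~$a$. If all $a_u$ equal $1/\Delta$, then $w^a=w$ and all $\lambda_U(a)$ equal~$1$.

Changing one $a_u$ by $1$ affects at most $\Delta+1$ parts. It changes $w^a$ on $N[Y]$ by $O(\Delta^2/Q)$ in $\ell_1$-norm. As $w(U\sm N[Y])\ge1/3$, the same bound holds for the change of $\lambda(a)$ and of the whole vector~$w^a$. Hence the linear part of $a\mapsto(Bw^a,\lambda(a))$ is $R^2$-sparse and has $\gamma_2$-norm $O(\Delta^2/Q)$. Apply Lemma~\ref{lem:round} to this matrix, with $1$ in place of $Q$, where each $u\in Y$ has weight $1/\Delta$ and forms a part with a dummy element whose column is zero. We obtain $a\in\{0,1\}^Y$ such that
\[
\|B(w^a-w)\|_\infty=O(\eta)\qquad\text{and}\qquad\lambda_U(a)=1+O(\eta)\text{ for all }U.
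\]
In particular $w^a$ is a fractional transversal, and we replace $w$ by it.

We now go through the classes in turn. For the current class, consider the matrix with entries $w(U\cap N[u])$, where $U$ is a part and $u$ lies in the class. It is $(\Delta+1)$-sparse, its columns have length $O(\Delta^2/Q)$, and its row sums are at most~$1$. By Lemma~\ref{lem:signs}, the class splits into $Y_1$ and $Y_2$ with $w(U\cap N[Y_i])\le1/2+O(\eta)$ for all $U$ and $i=1,2$. We process~$Y_1$. This multiplies the weights on $N[Y_2]$ by $1+O(\eta)$, so we can then process~$Y_2$.

During the whole procedure, the weight of a vertex is multiplied once by a factor of at most $\Delta$, at most $\Delta$ times by a factor of at most $(1-1/\Delta)^{-1}$, and $O(\Delta^2)$ times by $1+O(\eta)$. Since $(1-1/\Delta)^{-\Delta}\le4$ and $\Delta^2\eta=o(1)$, the bound $8\Delta/Q$ is indeed maintained. The errors add up to $O(\Delta^2\eta)$, so the final vector $z''$ satisfies~\eqref{eq:step2}. When a vertex is processed, either it or all of its neighbours receive weight zero, and zero weights never change. Hence $\supp z''$ is independent.

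\medskip\noindent\emph{Step 3: choosing the vertices.}
Apply Lemma~\ref{lem:round} to $z''$, $A$ and $F$, with $1$ in place of~$Q$. The result is the indicator vector of a transversal contained in $\supp z''$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We begin with an informal outline, for local degree $1$ and parts of size~$k$. As in~\cite{GS,KK,LS,RS}, the transversal is built in rounds. In each round we activate a small proportion of the remaining parts, take one vertex from each of them, and delete the neighbours of these vertices. Part sizes and degrees may then deviate from their expected values by about $\sqrt k$, which is much more than our surplus.

We do not try to prevent these deviations. Instead, each remaining part carries a weight $x_i$, which should be thought of as the reciprocal of its current size. The \emph{load} of a vertex $u$ is $\sum_jd(u,V_j)x_j$. A part which has lost too many vertices is compensated by a larger weight, and what matters is the effect of these corrections on the loads.

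There are two sources of error. The first is the choice of the activated parts. A vertex with unusually many neighbours in activated parts is more likely to be deleted, but it is also left with a smaller load. With suitable activation probabilities, the two effects cancel to first order if the graph is regular. If it is not, we gain from convexity, and this gain covers the imperfect cancellation. This is Claim~\ref{claim:activate}.

The second source is the choice of the vertices. If part $i$ loses a proportion $\xi_i$ more than expected, then its weight grows by a factor of about $1+\xi_i$, and each load changes by a weighted average of the~$\xi_i$. The linear map from the chosen vertices to these averages is the product of a matrix with rows of length $O(k^{-1/2})$ and a matrix with columns of length $O(k^{-1/2})$. So Lemma~\ref{lem:balanced} makes all these averages as small as $O(\sqrt{\log k}/k)$. This is Claim~\ref{claim:choose}.

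\subsection{Reductions}

Edges inside a part play no role, so we assume that all parts are independent. We call a partite graph \emph{$(k,\gamma,\eps)$-good} if its parts have size at most $k$, its maximum degree is at most $2k$, its local degree is at most $\gamma k$, and
\begin{equation}\label{eq:good}
\frac1k\sum_{u\in V_i}\Bigl(2-\frac{d(u)}k\Bigr)\ge1+\eps\qquad\text{for all }i\in[m].
\end{equation}
The bound on the maximum degree costs nothing: deleting all vertices of degree more than $2k$ preserves the other three conditions. We will deduce Theorem~\ref{thm:main} from the following statement.

\begin{theorem}\label{thm:good}
If $\gamma>0$ is sufficiently small and $k\le\gamma^{-4}$, then every $(k,\gamma,\gamma\log^{15}(1/\gamma))$-good graph has an independent transversal.
\end{theorem}

To achieve $k\le\gamma^{-4}$ we halve the parts repeatedly, an idea taken from~\cite{Alon92,LS}.

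\begin{prop}\label{prop:halve}
Let $G$ be $(k,\gamma,\eps)$-good with $k\ge2$. Let $k'$ be the power of two with $k/2\le k'<k$, and put $\eta:=\sqrt{(\log k)/k}$. Then there is a $(k',\gamma+O(\eta),\eps-O(\eta))$-good graph $G'$ such that $G$ has an independent transversal if $G'$ has one.
\end{prop}

\begin{proof}
Give each vertex weight $1/k$, and add to each part a dummy element which takes the remaining weight. This defines a fractional transversal~$z$. Let $A_{iu}:=2-d(u)/k$ for $u\in V_i$, with all other entries zero, so that $\gamma_2(A)\le2$. Let the rows of $F$ be the indicator vectors of the sets $N(u)$ and $N(u)\cap V_j$. Both matrices are $4k$-sparse, and $Fz\le2$. Lemma~\ref{lem:round} with $Q=k'$ gives $z'$ with $Az'\ge1+\eps-O(\eta)$ and $Fz'\le Fz+O(\eta)$.

Replace each vertex $u$ of $G$ by $k'z'_u$ copies. The new parts have size at most $k'$, the local degree is at most $(\gamma+O(\eta))k'$, and a copy of $u$ has degree at most $(d(u)/k+O(\eta))k'$. So \eqref{eq:good} holds with $k'$ and $\eps-O(\eta)$. Finally, delete the vertices of degree more than~$2k'$.
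\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:good}]
Let $C_1$ be a large absolute constant, and take $C$ large compared with~$C_1$. If $D\le C_1\mu$, then all parts are non-empty and have size at least~$8D$. At least half of the vertices in each part have degree at most $2D$, and Haxell's theorem applies to these.

Otherwise put $\gamma_0:=\mu/D$ and $k:=\lceil D+5\mu\log^{15}(1/\gamma_0)\rceil$. In each part, keep only the $k$ vertices of smallest degree. The average degrees are still at most $D$, so \eqref{eq:good} holds with $\eps=1-D/k\ge4\gamma_0\log^{15}(1/\gamma_0)$. After deleting the vertices of degree more than $2k$, we have a $(k,\gamma_0,\eps)$-good graph.

Apply Proposition~\ref{prop:halve} as long as the current value of $k$ exceeds~$\gamma_0^{-3}$. After the first application these values are consecutive powers of two, so the errors sum to $O(\gamma_0^{3/2}\sqrt{\log(1/\gamma_0)})\le\gamma_0$. With $\gamma:=2\gamma_0$, we end with a $(k',\gamma,\gamma\log^{15}(1/\gamma))$-good graph for some $k'\le\gamma_0^{-3}\le\gamma^{-4}$. Now apply Theorem~\ref{thm:good}.
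\end{proof}

\subsection{Setting the stage}

Let $G$ be as in Theorem~\ref{thm:good}. Asymptotic notation now refers to $\gamma\to0$. Put $L:=\log(1/\gamma)$, $h:=L^{-10}$ and $\mu:=\gamma k$, and define
\[
\eps_t:=\gamma L^{15}\Bigl(1+h-\frac hL\Bigr)^t,\qquad
n_t:=\frac k{2L}\Bigl(1-h-\frac{6h}L\Bigr)^t.
\]
Let $t^*$ be the least $t$ with $\eps_t\ge16$. Then $t^*=O(L/h)$ and $\eps_{t^*}\le17$. For all $t\le t^*$ we have
\begin{equation}\label{eq:product}
\eps_tn_t=\tfrac12\mu L^{14}\bigl(1-O(h/L)\bigr)^t=\Omega(\mu L^{14}).
\end{equation}

Degrees and neighbourhoods will always refer to the original graph~$G$. A vertex $u$ is \emph{light} if $d(u)\le(1+1/L)k$. For a weight vector $x\in[0,\infty)^m$, the \emph{load} of $u$ is
\[
W_x(u):=\sum_{j\in[m]}d(u,V_j)x_j.
\]
We prove by induction that for each $0\le t\le t^*$ there are a set $I\subseteq[m]$, a set of vertices $T$, sets $U_i$ for $i\in I$, and a weight vector $x$ supported on $I$, such that
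\begin{enumerate}[label=\rm(P\arabic*)]
\item\label{P1} $T$ is an independent transversal of the parts $V_i$ with $i\notin I$, and $U_i\subseteq V_i\sm N(T)$ for all $i\in I$;
\item\label{P2} $W_x(u)\le d(u)/k+\sqrt{\eps_t}/L$ for all $u\in V(G)$;
\item\label{P3} $U_i$ contains at least $n_t$ light vertices, for all $i\in I$;
\item\label{P4} $x_i\sum_{u\in U_i}e^{1-W_x(u)}\ge1+\eps_t$ for all $i\in I$.
\end{enumerate}
Property~\ref{P4} records the surplus. Property~\ref{P2} implies that all loads are at most~$3$, and \ref{P3} will keep the weights small.

For $t=0$ take $I=[m]$, $T=\emptyset$, $U_i=V_i$ and $x_i=1/k$. Then $W_x(u)=d(u)/k$, and \ref{P4} follows from \eqref{eq:good} because $e^{1-W}\ge2-W$. If $V_i$ has $n$ light vertices, then \eqref{eq:good} gives $k\le2n+(k-n)(1-1/L)$. So $n\ge k/(L+1)$, which proves~\ref{P3}.

Once $t=t^*$ is reached, we can finish. Indeed, \ref{P4} gives $1/|U_j|\le ex_j/17$, so every vertex $u$ satisfies
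\[
\sum_{j\in I}\frac{d(u,U_j)}{|U_j|}\le\frac{3e}{17}<\frac12.
\]
Let $q$ be a common multiple of the numbers $|U_j|$, and replace every vertex of $U_j$ by $q/|U_j|$ copies. This gives parts of size $q$ and maximum degree less than $q/2$. By Haxell's theorem the sets $U_j$ have an independent transversal, and by \ref{P1} it extends $T$ to an independent transversal of~$G$.

For the induction step, suppose that \ref{P1}--\ref{P4} hold for some $t<t^*$. We may assume that \emph{equality holds in \ref{P4} for every $i\in I$}. To see this, replace $x$ by a vector of minimum sum in the compact set of weight vectors which are coordinatewise at most $x$ and satisfy~\ref{P4}. Lowering a weight increases no load. So \ref{P2} is preserved, and if the inequality for $i$ were strict, we could lower~$x_i$.

We write $W:=W_x$ and, for $j\in I$ and $u\in V(G)$,
\[
p_j:=x_j|U_j|,\qquad w_{uj}:=d(u,V_j)x_j,\qquad\beta:=\mu/n_t,\qquad\zeta:=\sqrt{h\beta L}.
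\]
Since $0\le W\le3$, equality in \ref{P4} gives $1/3\le p_j\le130$. Together with \ref{P3}, this yields
\begin{equation}\label{eq:w}
w_{uj}=O(\beta),\qquad\sum_jw_{uj}=W(u)\le3,\qquad\sum_jw_{uj}^2=O(\beta).
\end{equation}
By \eqref{eq:product} we have $\beta=O(\eps_tL^{-14})$, and therefore
\begin{equation}\label{eq:errors}
\beta L=o(\eps_th/L),\qquad\zeta=o(\sqrt{\eps_t}\,h/L),\qquad\zeta^2\le\beta L\le\zeta.
\end{equation}

\subsection{Two key claims}

The first claim selects the set $S$ of activated parts. The quantity $\kappa(u)$ in it bounds the expected number of chosen neighbours of $u$ if one vertex is chosen uniformly from each $U_j$ with $j\in S$. The important point is that the error in (b) is only $O(\beta L)$, although the errors in (a) are of order~$\zeta$.

\begin{claim}\label{claim:activate}
There are a set $S\subseteq I$ and a weight vector $\tilde x\le2x$ supported on $I\sm S$ such that, with $\kappa(u):=\sum_{j\in S}d(u,V_j)/|U_j|$ and $\widetilde W:=W_{\tilde x}$,
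\begin{enumerate}[label=\rm(\alph*)]
\item $\kappa(u)\le hW(u)+O(\zeta)$ and $\widetilde W(u)\le W(u)+O(\zeta)$ for all $u\in V(G)$;
\item $\tilde x_i\sum_{u\in U_i}(1-\kappa(u))e^{1-\widetilde W(u)}\ge1+(1+h)\eps_t-O(\beta L)$ for all $i\in I\sm S$.
\end{enumerate}
\end{claim}

\begin{proof}
We first compute the gain from convexity. Put $\Phi:=1+\eps_t$ and $y_u:=e^{1-W(u)}$, so that $x_i\sum_{u\in U_i}y_u=\Phi$ for $i\in I$. Define
\[
J_i:=x_i\sum_{u\in U_i}\bigl(1-W(u)y_u\bigr),\qquad\Gamma_i:=J_i+\eps_t(p_i-1).
\]
Since $1-We^{1-W}=\Omega((W-1)^2)$ for $W\in[0,3]$, we have $J_i\ge0$. Hence
\begin{equation}\label{eq:drift}
\frac{x_i}{1-hp_i}\sum_{u\in U_i}(1-hW(u))y_u=1+\frac{\eps_t+hJ_i}{1-hp_i}\ge1+(1+h)\eps_t+h\Gamma_i.
\end{equation}
Substituting $W(u)=1-\log y_u$ and using Jensen's inequality, we get
\[
J_i=p_i-\Phi+x_i\sum_{u\in U_i}y_u\log y_u\ge p_i-\Phi+\Phi\log(\Phi/p_i).
\]
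As $1\le\Phi\le17$ and $1/3\le p_i\le130$, it follows that
\[
\Gamma_i\ge(\Phi\log\Phi-\Phi+1)+\Phi(p_i-1-\log p_i)=\Omega\bigl(\eps_t^2+(p_i-1)^2\bigr).
\]
In particular $J_i=\Gamma_i-\eps_t(p_i-1)=O(\Gamma_i)$. We conclude that
\begin{equation}\label{eq:gain}
(p_i-1)^2+x_i\sum_{u\in U_i}(W(u)-1)^2=O(\Gamma_i).
\end{equation}
Also $\Gamma_i=O(1)$. Fix an absolute constant $0<\theta<1$ which is small compared with the reciprocal of the implicit constant in~\eqref{eq:gain}.

Now put each $j\in I$ into $S$ independently with probability~$hp_j$. For $j\in I$ let
\[
c_j:=\frac{1-\theta h(p_j-1)^2}{1-hp_j}=1+O(h).
\]
Set $\tilde x_j:=c_jx_j$ for $j\in I\sm S$, and $\tilde x_j:=0$ otherwise. The numerator of $c_j$ passes some of the gain of part $j$ on to its neighbours.

Write $Z_j:=\one_{j\in S}-hp_j$ and $\Psi(u):=\sum_jw_{uj}(p_j-1)^2$. Then
\begin{equation}\label{eq:expand}
\kappa(u)=hW(u)+\alpha_u,\qquad\widetilde W(u)=W(u)-\theta h\Psi(u)-\alpha'_u,
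\end{equation}
where $\alpha_u:=\sum_jw_{uj}Z_j/p_j$ and $\alpha'_u:=\sum_jw_{uj}c_jZ_j$. We also consider
\[
\alpha''_u:=\alpha'_u-\frac{\alpha_u}{1-hW(u)}=\sum_jw_{uj}g_{uj}Z_j,
\qquad g_{uj}:=c_j-\frac1{p_j(1-hW(u))}.
\]
As a function of $p_j$ and $W(u)$, the coefficient $g_{uj}$ vanishes at $p_j=W(u)=1$, and its two partial derivatives are $O(1)$ and $O(h)$, respectively. So $g_{uj}=O(|p_j-1|+h|W(u)-1|)$.

By \eqref{eq:w}, all summands of $\alpha_u$, $\alpha'_u$ and $\alpha''_u$ are $O(\beta)$. The first two sums have variance $O(h\beta)$, and the third has variance $O(h\beta\Lambda(u))$, where $\Lambda(u):=\Psi(u)+h^2(W(u)-1)^2$. Apply Bernstein's inequality with $\lambda=13L$. With probability at least $1-6\gamma^{13}$,
\begin{equation}\label{eq:conc}
|\alpha_u|+|\alpha'_u|=O(\zeta),\qquad
|\alpha''_u|=O\bigl(\sqrt{h\Lambda(u)\beta L}+\beta L\bigr)\le\theta h\Lambda(u)+O(\beta L),
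\end{equation}
where the last step is the AM--GM inequality. This event depends only on the activation of the at most $2k$ parts which meet $N(u)$, and each part has at most $2k^2$ neighbours. So it is mutually independent of the corresponding events for all but at most $4k^3\le4\gamma^{-12}$ other vertices. By the Lov\'asz Local Lemma, we can fix $S$ such that \eqref{eq:conc} holds for all~$u$. Then (a) follows from~\eqref{eq:expand}.

For (b), we use \eqref{eq:expand}, \eqref{eq:conc}, the bound $\zeta^2\le\beta L$, and the inequality $1-a\ge e^{-a-a^2}$ for $|a|\le1/2$. They give
\begin{align*}
(1-\kappa(u))e^{1-\widetilde W(u)}
&=(1-hW(u))y_u\Bigl(1-\frac{\alpha_u}{1-hW(u)}\Bigr)e^{\alpha'_u+\theta h\Psi(u)}\\
&\ge(1-hW(u))y_u\exp\bigl(\alpha''_u+\theta h\Psi(u)-O(\zeta^2)\bigr)\\
&\ge(1-hW(u))y_u-O\bigl(h^3(W(u)-1)^2+\beta L\bigr).
\end{align*}
Sum this over $u\in U_i$ and multiply by $\tilde x_i=c_ix_i$. By \eqref{eq:drift} and \eqref{eq:gain}, the left-hand side of (b) is at least
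\begin{align*}
&\bigl(1-\theta h(p_i-1)^2\bigr)\bigl(1+(1+h)\eps_t+h\Gamma_i\bigr)-O(h^3\Gamma_i+\beta L)\\
&\qquad\ge1+(1+h)\eps_t+h\bigl(\Gamma_i-18\theta(p_i-1)^2-O(h^2\Gamma_i)\bigr)-O(\beta L).
\end{align*}
By \eqref{eq:gain} and the choice of $\theta$, we have $18\theta(p_i-1)^2\le\Gamma_i/2$. This proves~(b).
\end{proof}

Fix $S$ and $\tilde x$ as in Claim~\ref{claim:activate}. The second claim selects the vertices and corrects the weights.

\begin{claim}\label{claim:choose}
There are an independent transversal $T'$ of the sets $U_j$ with $j\in S$ and a weight vector $x'$ supported on $I\sm S$ such that, for all $u\in V(G)$ and $i\in I\sm S$,
\begin{enumerate}[label=\rm(\alph*)]
\item $W_{x'}(u)\le\widetilde W(u)+O(\beta L)$;
\item $x'_i\sum_{v\in U_i\sm N(T')}e^{1-\widetilde W(v)}\ge\tilde x_i\sum_{v\in U_i}(1-\kappa(v))e^{1-\widetilde W(v)}$;
\item $N(T')$ contains at most a proportion $h+6h/L$ of the light vertices of~$U_i$.
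\end{enumerate}
\end{claim}

\begin{proof}
Let $H$ be the subgraph induced by the sets $U_j$ with $j\in S$. Put $z_v:=1/|U_j|$ for $v\in U_j$, $j\in S$, and regard $z$ as zero outside~$H$. By Claim~\ref{claim:activate}(a) and~\eqref{eq:errors},
\begin{equation}\label{eq:z}
z(N(u))\le\kappa(u)\le4h\qquad\text{for all }u\in V(G).
\end{equation}
Write $\tilde y_u:=e^{1-\widetilde W(u)}=\Theta(1)$. For $i\in I\sm S$, let $U_i^*$ be the set of light vertices in $U_i$, and put $B_i:=\sum_{u\in U_i}(1-\kappa(u))\tilde y_u=\Theta(|U_i|)$. For $i\in I\sm S$, $v\in V(H)$ and $u\in V(G)$, define
\[
M_{iv}:=\frac1{B_i}\sum_{u'\in U_i\cap N(v)}\tilde y_{u'},\qquad
P_{ui}:=d(u,V_i)\tilde x_i,\qquad
F_{iv}:=\frac{d(v,U_i^*)}\mu.
\]
The entries of $F$ lie in $[0,1]$. Since $1/|U_i|\le3x_i$, we have $M_{iv}=O(w_{vi})$, and clearly $P_{ui}\le2w_{ui}$. By \eqref{eq:w}, the columns of $M$ and the rows of $P$ have length $O(\sqrt\beta)$. Therefore
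\[
\gamma_2(M)=O(\sqrt\beta)\qquad\text{and}\qquad\gamma_2(PM)=O(\beta).
\]
Let $A$ be obtained by stacking $M/\sqrt\beta$ and $PM/\beta$, so that $\gamma_2(A)=O(1)$.

The matrices $M$ and $F$ are $2k$-sparse, and $PM$ is $4k^3$-sparse. Hence $A$ and $F$ are $R$-sparse for $R:=\gamma^{-13}$. Moreover $\Delta(H)\le R$ and $4h\le(13L)^{-8}=\log^{-8}R$. By \eqref{eq:z} and Lemma~\ref{lem:balanced}, there is an independent transversal $T'$ of $H$ such that, with $\xi:=M(\one_{T'}-z)$,
\begin{equation}\label{eq:xi}
\|\xi\|_\infty=O(\sqrt{\beta L}),\qquad\|P\xi\|_\infty=O(\beta\sqrt L),\qquad\sqrt{F\one_{T'}}\le\sqrt{Fz}+O(\sqrt L).
\end{equation}
Define $x'_i:=\tilde x_i/(1-\xi_i)$ for $i\in I\sm S$. Then
\[
W_{x'}(u)=\sum_iP_{ui}\bigl(1+\xi_i+O(\xi_i^2)\bigr)=\widetilde W(u)+(P\xi)_u+O(\beta L),
\]
and (a) follows from~\eqref{eq:xi}. Next, by \eqref{eq:z},
\[
\sum_{u\in U_i\sm N(T')}\tilde y_u\ge\sum_{u\in U_i}\bigl(1-d(u,T')\bigr)\tilde y_u
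=\sum_{u\in U_i}\bigl(1-z(N(u))\bigr)\tilde y_u-B_i\xi_i\ge B_i(1-\xi_i).
\]
Multiplying by $x'_i$ gives~(b).

Finally, a light vertex $u$ has $W(u)\le1+5/L$, by \ref{P2} and since $\eps_t<16$. So Claim~\ref{claim:activate}(a) and \eqref{eq:z} give $\mu(Fz)_i/|U_i^*|\le h+5h/L+O(\zeta)$. Also $\mu/|U_i^*|\le\beta$ by~\ref{P3}. The last bound in \eqref{eq:xi} now yields
\[
\frac{|U_i^*\cap N(T')|}{|U_i^*|}\le\frac{\mu(F\one_{T'})_i}{|U_i^*|}
\le\Bigl(\sqrt{h+5h/L+O(\zeta)}+O(\sqrt{\beta L})\Bigr)^2\le h+\frac{5h}L+O(\zeta).
\]
Since $\zeta=o(h/L)$, this proves~(c).
\end{proof}

\subsection{Putting everything together}

We check that $I\sm S$, $T\cup T'$, the sets $U'_i:=U_i\sm N(T')$ and the weights $x'$ satisfy \ref{P1}--\ref{P4} for $t+1$.

Property~\ref{P1} holds because $T'$ is independent and avoids~$N(T)$. Property~\ref{P3} follows from Claim~\ref{claim:choose}(c) and the definition of~$n_{t+1}$.

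For \ref{P2}, note that $\sqrt{\eps_{t+1}}\ge(1+h/3)\sqrt{\eps_t}$. Part (a) of the two claims and \eqref{eq:errors} give
\[
W_{x'}(u)\le W(u)+O(\zeta)\le\frac{d(u)}k+(1+o(h))\frac{\sqrt{\eps_t}}L\le\frac{d(u)}k+\frac{\sqrt{\eps_{t+1}}}L.
\]

For \ref{P4}, let $i\in I\sm S$. We use Claim~\ref{claim:choose}(a), then part (b) of the two claims, and then \eqref{eq:errors}, to obtain
\begin{align*}
x'_i\sum_{u\in U'_i}e^{1-W_{x'}(u)}
&\ge(1-O(\beta L))\,x'_i\sum_{u\in U'_i}e^{1-\widetilde W(u)}\\
&\ge1+(1+h)\eps_t-O(\beta L)\\
&\ge1+(1+h-h/L)\eps_t=1+\eps_{t+1}.
\end{align*}
This finishes the induction. Theorem~\ref{thm:good} follows, and with it Theorem~\ref{thm:main}.\qed

\section{Constructions}\label{sec:constructions}

We record the two examples used in the introduction. Both come directly from known constructions. The first shows that the surplus in Theorem~\ref{thm:main} has to exceed~$\mu$.

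\begin{prop}
Let $d\ge2$ and $\mu\ge1$ be integers, and put $D:=d\mu$. There is a graph with maximum degree at most $D$, local degree at most $\mu$ and parts of size $D+\mu$ which has no independent transversal.
\end{prop}

\begin{proof}
Bohman and Holzman~\cite{BH} constructed a graph with lists of size $d+1$ and vertex-colour degrees at most $d$ which cannot be coloured from its lists. Take its vertex-colour graph and replace every vertex by $\mu$ copies.
\end{proof}

The second example is the affine plane construction of Erd\H{o}s, Gy\'arf\'as and {\L}uczak~\cite{EGL}, in the incidence form used in~\cite{GS}.

\begin{prop}\label{prop:affine}
If $k$ is a prime power, then $f(k)\le k^2$.
\end{prop}

\begin{proof}
Choose $k^2+1$ lines in an affine plane of order~$k$. For each chosen line $\ell$, form the part $\{(\ell,p):p\in\ell\}$, and join $(\ell,p)$ to $(\ell',p)$ whenever $\ell\ne\ell'$. Two parts span one edge unless their lines are parallel, in which case we add an arbitrary edge between them. An independent transversal would assign distinct points to the $k^2+1$ lines, but the plane has only $k^2$ points.
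\end{proof}

\section{Concluding remarks}

\begin{itemize}
\item The surplus needed in Theorem~\ref{thm:main} lies between $\mu$ and $O(\mu\log^{15}(2+D/\mu))$. We do not know whether $O(\mu)$ suffices. This would imply that Reed's conjecture holds up to an additive constant. Our argument loses at least a multiple of $\mu$ whenever the parts shrink by a constant factor, so removing the logarithm entirely seems to need a further idea.

\item Zhang~\cite{Zhang} showed that a locally sparse graph with parts of equal size $(1+o(1))\Delta(G)$ can be partitioned into independent transversals. Does a polylogarithmic surplus suffice for such a partition when the local degree is~$1$? An average degree condition is not enough for packing in general~\cite{CT}.

\item For prime powers $k$, Theorem~\ref{thm:EGL} gives $0\le k^2-f(k)=O(k\log^{15}k)$. It would be interesting to know whether this difference is~$O(k)$.
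\end{itemize}

\end{document}
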